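\documentclass[12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\LIS}{LIS}

\title[Graphon limit, cliques and independent sets]{Random graphs in substitution-closed classes:\\ Brownian graphon limit, cliques and independent sets}
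\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a uniform cograph of size $n$, labeled or unlabeled, converges to the Brownian cographon jointly with its independence and clique numbers, both of order $n^{0.8152\dots}$. The same argument gives the scaling limit of the longest increasing subsequence of a uniform separable permutation. These limits were conjectured by Adhikari, Borga, Budzinski, Da Silva and S\'enizergues. More generally, we prove joint convergence for every labeled or unlabeled substitution-closed class which is critical with finite variance. We then construct a small hereditary substitution-closed class with no Brownian limit, so that smallness alone does not imply universality.

The main tool is a flux identity for the tail of the independence number of a Boltzmann random graph.
\end{abstract}

\maketitle

\section{Introduction}

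\subsection{Motivation}

Cographs are the graphs built from single vertices by disjoint unions and joins. Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{Cographs}, and independently Stufler \cite{Stufler}, proved that a large uniform cograph, labeled or unlabeled, converges to a random graphon $\bm W^{1/2}$. It belongs to the one-parameter family $(\bm W^p)$ of \emph{Brownian cographons}. We consider two ways of going beyond this theorem.

The first one concerns the class of graphs. The authors of \cite{Cographs} expected a Brownian cographon to be the limit for all small classes closed under substitution. Lenoir \cite{Lenoir1,Lenoir2} confirmed this for labeled classes satisfying an analytic condition, recalled in \eqref{eq:C} below. He also remarked that other limits can occur without it; see \cite{StuflerPD} for non-Brownian limits in related composition schemes. We know of no general result for unlabeled classes.

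The second one concerns the strength of the convergence. Graphon convergence does not give the order of the independence number $\alpha$ or of the clique number $\omega$ when these are sublinear. For uniform cographs, they were shown to be $o(n)$ in \cite{Linear}. Much more is known for graphs \emph{sampled from} $\bm W^p$. After the power-law bounds of Borga, Da Silva and Gwynne \cite{BDG}, Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite{ABBDS} found the exact exponent and a scaling limit. They conjectured the same behavior for uniform cographs and uniform separable permutations \cite[Conjecture 1.4]{ABBDS}. This transfer is listed as an open problem in the recent survey \cite{Survey}.

\subsection{Main results}

We write $W_G$ for the graphon of a graph $G$. As in \cite{Cographs}, the parameter $p$ of $\bm W^p$ is the probability that two uniform points are \emph{not} adjacent. For $p\in(0,1)$, let $\gamma=\gamma(p)\in(1/2,1)$ and $\beta(p)$ be defined by
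\begin{equation}\label{eq:gamma}
(2\gamma-1)\,\mathrm B(1-\gamma,1-\gamma)=\frac{1-p}{p},\qquad \beta(p)=\frac1{2\gamma},
\end{equation}
where $\mathrm B$ is the Beta function. By the duplication formula, $\beta(p)$ is the exponent of \cite{ABBDS}; in particular $\beta(1/2)\approx0.815226$. Let $\bm B_k$ be the graph induced in $\bm W^p$ by the first $k$ terms of a sequence of i.i.d.\ uniform points. We use the following result \cite[Theorem 1.3]{ABBDS}, in which the parameter is our $1-p$: almost surely,
\begin{equation}\label{eq:ABBDS}
\alpha(\bm B_k)/k^{\beta(p)}\to\bm X^p_\alpha,\qquad \omega(\bm B_k)/k^{\beta(1-p)}\to\bm X^p_\omega,
\end{equation}
where the limits are positive, finite, measurable functions of $\bm W^p$.

\begin{theorem}\label{th:cographs}
Let $\bm G_n$ be a uniform labeled (resp.\ unlabeled) cograph of size $n$. There is a constant $c>0$, one for each of the two models, such that, in distribution,
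\[
\Big(W_{\bm G_n},\ \frac{\alpha(\bm G_n)}{c\,n^{\beta(1/2)}},\ \frac{\omega(\bm G_n)}{c\,n^{\beta(1/2)}}\Big)\to\big(\bm W^{1/2},\bm X^{1/2}_\alpha,\bm X^{1/2}_\omega\big).
\]
\end{theorem}

The first coordinate is the main theorem of \cite{Cographs}. As cographs are perfect, the third coordinate also describes the chromatic number.

\medskip

Theorem~\ref{th:cographs} is a special case of a statement on substitution-closed classes. Let $\cP$ be a set of unlabeled graphs which are prime for the modular decomposition (thus of size at least $4$). Let $\cG_\cP$ be the class generated from single vertices by disjoint unions, joins, and substitutions into graphs of $\cP$. Denote by $A(z)$ its generating series, exponential in the labeled setting and ordinary in the unlabeled one. We assume that the class is \emph{small}, \emph{i.e.} that $A$ has radius of convergence $\rho>0$. We will see that $x:=A(\rho)\le1$.

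Set $A_1=A$. For $i\ge2$, set $A_i=0$ in the labeled setting and $A_i(z)=A(z^i)$ in the unlabeled one. If $H\in\cP$ and $a\in\Aut(H)$ has $c_i(a)$ cycles of length $i$, define
\[
\wt(H,a)=\frac1{|\Aut(H)|}\prod_{i\ge1}A_i(\rho)^{c_i(a)}.
\]
With sums running over all pairs $(H,a)$, we always have
\begin{equation}\label{eq:crit}
(1+x)\Big(1+x^{-1}\sum\wt(H,a)\,c_1(a)\Big)\le2 .
\end{equation}
We call the class \emph{critical} if equality holds. We say that it has \emph{finite variance} if $\sum\wt(H,a)|H|^2<\infty$. In this case we set
\begin{equation}\label{eq:p}
p=\frac{x^2+(1+x)^2\sum\wt(H,a)\,e(H,a)}{2x^2+(1+x)^2\sum\wt(H,a)\,c_1(a)(c_1(a)-1)}\in(0,1),
\end{equation}
where $e(H,a)$ counts the ordered pairs of distinct non-adjacent fixed points of $a$.

\begin{theorem}\label{th:classes}
Let $\bm G_n$ be a uniform graph of size $n$ in a small class $\cG_\cP$, labeled or unlabeled.
\begin{enumerate}
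\item If the class is critical with finite variance, there are regularly varying functions $b_\alpha$ and $b_\omega$, of indices $\beta(p)$ and $\beta(1-p)$, such that, in distribution,
\begin{equation}\label{eq:main}
\Big(W_{\bm G_n},\ \frac{\alpha(\bm G_n)}{b_\alpha(n)},\ \frac{\omega(\bm G_n)}{b_\omega(n)}\Big)\to\big(\bm W^p,\bm X^p_\alpha,\bm X^p_\omega\big).
\end{equation}
\item If moreover $\sum\wt(H,a)|H|^2\log|H|<\infty$, one can take $b_\alpha(n)=c\,n^{\beta(p)}$ and $b_\omega(n)=c'n^{\beta(1-p)}$ for some constants $c,c'>0$.
\item Let $P$ be the exponential generating series of $\cP$. Let $r$ be the radius of convergence of $P$ (labeled setting) or of the ordinary generating series of $\cP$ (unlabeled setting). The hypotheses of (1) and (2) hold as soon as
\begin{equation}\label{eq:C}
(1+r)(1+P'(r))>2,
\end{equation}
and in particular whenever $\cP$ is finite.
\end{enumerate}
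\end{theorem}

In the labeled setting, \eqref{eq:C} is Condition (C) of \cite{Lenoir2}, under which Lenoir proved the convergence of the first coordinate. The new features of Theorem~\ref{th:classes} are the two other coordinates, the unlabeled setting, and the case of equality in \eqref{eq:C}.

The method also applies to permutations. We write $\LIS$ for the length of a longest increasing subsequence.

\begin{corollary}\label{cor:perm}
Consider a substitution-closed permutation class containing $12$ and $21$. Assume that the generating series $S$ of its simple permutations (of size at least $4$) has radius of convergence $r>0$, and that $(1+r)^2(1+S'(r))>2$. Let $\bm\sigma_n$ be uniform of size $n$ in this class. Then the expected proportion of non-inversions of $\bm\sigma_n$ tends to some $p\in(0,1)$, and $\LIS(\bm\sigma_n)/n^{\beta(p)}$ converges in distribution to $c\bm X^p_\alpha$ for some $c>0$. For separable permutations, $p=1/2$.
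\end{corollary}

Our last result shows that the universality expected in \cite{Cographs} does not hold for all small classes, even hereditary ones.

\begin{theorem}\label{th:counter}
There is a small hereditary class $\cG_\cP$ whose uniform labeled graphs do not converge to $\bm W^p$ for any $p\in[0,1]$.
\end{theorem}

\begin{remark}
We do not treat critical classes with infinite variance. Nor do we compute the constants $c$. In \cite[Conjecture 1.4]{ABBDS} the same letter is used for cographs and for permutations; we obtain one constant for each model and do not compare them.
\end{remark}

\subsection{Proof strategy}

We describe a Boltzmann graph $\bm G$ of the class by a critical Galton--Watson tree with decorated nodes, in the spirit of \cite{Stufler,BBFS}. At a branching between two large subtrees, the independence numbers are essentially added (with probability $p$) or replaced by their maximum. Such max-type recursions are surveyed in \cite{AB}.

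We test the recursion against truncations of the function $t\mapsto t^{2\gamma}$. The choice \eqref{eq:gamma} makes the result a sum of terms of the same sign, and this produces a \emph{flux} which essentially decreases with the scale. Combined with a maximum principle, this shows that the tail of $\alpha(\bm G)$ is regularly varying.

We then apply the same identity to the maximum of two quantities: the rescaled value of $\alpha(\bm G)$, and the independence number of a sparse random sample of $\bm G$. Flux is lost whenever the two quantities are ordered in opposite ways in two subtrees. Since only a finite amount can be lost, they must be asymptotically equal. This step is close in spirit to the bivariate uniqueness method of \cite{AB}. The sample is asymptotically a sample of $\bm W^p$, so \eqref{eq:ABBDS} identifies the limit. No other result of \cite{ABBDS} is used.

\subsection{Outline of the paper}

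Section~\ref{sec:branching} introduces branching graphs and states a limit theorem for them. Section~\ref{sec:tail} studies the tail of their independence number, and Section~\ref{sec:conv} proves the limit theorem. Theorems~\ref{th:cographs} and~\ref{th:classes} and Corollary~\ref{cor:perm} are deduced in Section~\ref{sec:classes}. Theorem~\ref{th:counter} is proved in Section~\ref{sec:counter}.

\section{Branching graphs and their samples}\label{sec:branching}

\subsection{Terminology and notation}

To \emph{substitute} a graph $G$ for a vertex $v$ is to replace $v$ by a copy of $G$, all of whose vertices are joined to the neighbors of $v$. We write $G[S]$ for an induced subgraph. The space $\mathcal W$ of graphons is compact for the cut distance $\delta_\Box$. We use the second sampling lemma \cite[Section 10.4]{Lovasz}: the cut distance between a graph or graphon and its sample on $k$ uniform vertices tends to $0$ in probability as $k\to\infty$, uniformly in the graph or graphon. The letters $c$ and $C$ denote positive constants which may change from line to line.

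\subsection{Branching graphs}

A \emph{template} is a non-empty finite graph whose vertices are divided into $d$ \emph{slots} and $m$ \emph{ordinary vertices}. Let $\bm H$ be a random template. Starting from $\bm H$, we substitute an independent copy of $\bm H$ for each slot, and we repeat this with the new slots. When the underlying Galton--Watson tree is finite, we get a graph $\bm G$, called the \emph{branching graph} of $\bm H$. Its size is denoted by $N$.

\begin{definition}
The template $\bm H$ is \emph{admissible} if
\begin{itemize}
\item $\EE d=1$, $\sigma^2:=\EE[d(d-1)]>0$ and $\EE(d+m)^2<\infty$;
\item the expected number of ordered pairs of distinct non-adjacent slots is $p\sigma^2$, with $p\in(0,1)$;
\item $\PP(N=n)>0$ for all large $n$.
\end{itemize}
We then set $\lambda=(2\,\EE m/\sigma^2)^{1/2}$ and $\tau(D)=\EE[d^2;d>D]$.
\end{definition}

The basic example is the template consisting of one ordinary vertex, two non-adjacent slots, or two adjacent slots, with probabilities $1/2$, $p/2$ and $(1-p)/2$. It has $\lambda=1$, and we denote its branching graph by $\bm B$. By \cite[Proposition 4.3]{Cographs}, $\bm B$ conditioned on having size $k$ is distributed as $\bm B_k$.

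\begin{theorem}\label{th:general}
Let $\bm H$ be admissible, and let $\bm G_n$ be its branching graph conditioned on $N=n$. Then \eqref{eq:main} holds for some regularly varying functions of indices $\beta(p)$ and $\beta(1-p)$. If $\EE[d^2\log(1+d)]<\infty$, they can be chosen to be constant multiples of $n^{\beta(p)}$ and $n^{\beta(1-p)}$.
\end{theorem}

Until the end of Section~\ref{sec:conv}, we fix an admissible template. Complementing it exchanges $\alpha$ with $\omega$ and $p$ with $1-p$. Hence every estimate on $\alpha$ has a counterpart for $\omega$.

\subsection{Size and samples}

\begin{lemma}\label{lem:size}
We have $1-\EE z^N\sim\lambda\sqrt{1-z}$ as $z\to1$, and $\PP(N=n)\sim\frac{\lambda}{2\sqrt\pi}n^{-3/2}$.
\end{lemma}

\begin{proof}
The function $f(z)=\EE z^N$ solves $f=\Phi(z,f)$, where $\Phi(z,y)=\EE z^my^d$ is $C^2$ on the closed unit bidisc. For $|z|\le1$ and $z\ne1$ we have $|f(z)|<1$, hence $|\Phi_y(z,f)|<1$. Therefore
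\[
f'=\frac{\Phi_z}{1-\Phi_y},\qquad f''=\frac{\Phi_{zz}+2\Phi_{zy}f'+\Phi_{yy}f'^2}{1-\Phi_y}
\]
extend continuously to these points. As $z\to1$ in the closed disc, Taylor's formula gives $\frac{\sigma^2}2(1-f)^2\sim(1-z)\EE m$ and $1-\Phi_y\sim\sigma^2(1-f)$. Since $\Re(1-f)\ge0$, the first claim follows.

We also see that $h=f'-\frac\lambda2(1-z)^{-1/2}$ satisfies $h=o(|1-z|^{-1/2})$ and $h'=o(|1-z|^{-3/2})$. Write $[z^n]h$ as an integral on the unit circle, and integrate by parts on $\{|\arg z|>1/n\}$. This gives $[z^n]h=o(n^{-1/2})$, which implies the second claim.
\end{proof}

Let $S_\eps$ be the set obtained by keeping each vertex of $\bm G$ independently with probability $\eps$.

\begin{lemma}\label{lem:sample}
As $\eps\to0$, we have $\PP(S_\eps\ne\emptyset)\sim\lambda\sqrt\eps$. Conditionally on this event, $\bm G[S_\eps]$ converges to $\bm B$ in total variation.
\end{lemma}

\begin{proof}
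By Lemma~\ref{lem:size}, $q:=\PP(S_\eps\neq\emptyset)\sim\lambda\sqrt\eps$. Call a slot \emph{occupied} if the graph substituted for it meets $S_\eps$. Given the first template, its slots are occupied independently with probability $q$.

If exactly one slot is occupied and no ordinary vertex is kept, the sample is the sample of that slot, and we may restart from there. Discarding such steps, we see that the conditioned sample is itself a branching graph. Its template consists of the occupied slots and the kept ordinary vertices, conditioned to be neither empty nor a single slot.

Before this conditioning, a single ordinary vertex has probability $\sim\eps\EE m$. Two slots have probability $\sim q^2\sigma^2/2\sim\eps\EE m$, and they are non-adjacent with conditional probability tending to $p$. The other allowed outcomes have total probability at most
\[
q^2\,\EE[d^2(1\wedge dq)]+\eps q\,\EE[md]+\eps^2\EE m^2=o(\eps).
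\]
So the template converges to that of $\bm B$. As the tree of $\bm B$ is almost surely finite, the lemma follows.
\end{proof}

\section{The tail of the independence number}\label{sec:tail}

From now on, $\gamma=\gamma(p)$, $\beta=\beta(p)$, $s=2\gamma\in(1,2)$ and $\delta=(1-\gamma)/4$. In this section and the next one, $x$ is a generic real variable.

\subsection{The flux identity}

We will need to follow two independence numbers at once. We therefore work with Radon measures $\nu$ on $[0,\infty]^2\setminus\{0\}$, and we write $\|z\|=z^{(1)}\vee z^{(2)}$. The law of a random vector is seen as such a measure by ignoring its atom at $0$. A real variable $Y$ is identified with $(Y,0)$. We set
\[
Q(x)=\nu(\|z\|>x),\qquad u(x)=x^\gamma Q(x),\qquad k(x,y)=ps(s-1)(xy)^{-\gamma}(x+y)^{s-2}.
\]
Equation \eqref{eq:gamma} says exactly that
\begin{equation}\label{eq:kernel}
\int_0^\infty k(x,y)\,dy=\frac{(1-p)s}{x}.
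\end{equation}
For $0<R\le R'$, let $\varphi_R(x)=(x\wedge R)^s$ and $\psi=\varphi_{R'}-\varphi_R$, a non-decreasing function. We define the \emph{flux}, the \emph{energy} and the \emph{defect} by
\begin{align*}
F(R)&=psR^{s-1}\int_0^RQ(x)Q(R-x)\,dx+\int_0^Ru(x)^2\int_{R-x}^\infty k(x,y)\,dy\,dx,\\
\cE(R,R')&=\frac12\iint_{R<x+y\le R'}k(x,y)\,(u(x)-u(y))^2\,dx\,dy,\\
\cD(R,R')&=p\iint\big(\psi(\|z\|+\|z'\|)-\psi(\|z+z'\|)\big)\,\nu(dz)\,\nu(dz').
\end{align*}
All three are non-negative and quadratic in $\nu$. Finally, we put
\[
\Lambda(R,R')=F(R')-F(R)+\cE(R,R')+\cD(R,R'),
\]
which is additive over adjacent intervals.

The flux $F(R)$ is a strictly increasing functional of the restriction of $u$ to $(0,R)$. If $u\equiv L$, it equals $\kappa L^2$, where $\kappa\in(0,\infty)$ does not depend on $R$. As $Q$ is non-increasing, $F(R)\ge ps\,u(R)^2$. Replacing $\nu$ by the \emph{rescaled measure} $r^\gamma\nu(r\,\cdot)$ multiplies the arguments of $u,F,\cE,\cD$ by $r$.

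\begin{lemma}\label{lem:identity}
Let $z,z'$ be independent random vectors in $[0,\infty)^2$ with law $\nu$ and norms $M,M'$. Then
\[
\EE\big[p\,\psi(\|z+z'\|)+(1-p)\,\psi(M\vee M')-\psi(M)-\psi(M')\big]=-\Lambda(R,R').
\]
\end{lemma}

\begin{proof}
We have $\varphi_R(M+M')-\varphi_R(M)-\varphi_R(M')=\int_0^M\!\int_0^{M'}\varphi_R''(x+y)\,dy\,dx$, where $\varphi_R''$ has an atom of mass $-sR^{s-1}$ at $R$. The same expression with $M\vee M'$ in place of $M+M'$ equals $-\varphi_R(M\wedge M')$. Hence
\begin{multline*}
\EE\big[p\,\varphi_R(M+M')+(1-p)\varphi_R(M\vee M')-\varphi_R(M)-\varphi_R(M')\big]\\
=\iint_{x+y\le R}k(x,y)u(x)u(y)\,dx\,dy-psR^{s-1}\!\int_0^R\!Q(x)Q(R-x)\,dx-(1-p)s\!\int_0^R\!u(x)^2\frac{dx}x.
\end{multline*}
All integrals converge, because $u(x)\le x^\gamma$. Write $2u(x)u(y)=u(x)^2+u(y)^2-(u(x)-u(y))^2$, and use \eqref{eq:kernel} in the last term. The right-hand side becomes $-F(R)-\cE(0,R)$. It remains to subtract this identity from the one for $R'$, and to use the definition of $\cD$.
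\end{proof}

Given weights on the slots of a template $H$, let $f_H$ be the largest total weight of an independent set of slots. For vector weights, $f_H$ is computed coordinatewise. The next lemma says that, at large scales, only interactions between two slots matter.

\begin{lemma}\label{lem:error}
Let $w\ge0$ be a random variable. Let $z_1,z_2,\dots$ be i.i.d.\ in $[0,\infty)^2$ with law $\nu$, independent of $(\bm H,w)$, and set $g=\|f_{\bm H}(z_1,\dots,z_d)\|$. Assume that $g\le M\le g+w$ for some variable $M$ distributed as $\|z_1\|$. Then, for $R\le R'\le2R$ and $D\ge1$, with $\mu=\int_0^RQ$,
\[
|\Lambda(R,R')|\le CR^{s-2}\Big(D^7\mu\int_0^RQ^2+\tau(D)\mu^2+\EE[wd]\,\mu+R^2\,\PP(w>R/2)\Big),
\]
where $C$ depends only on the law of $\bm H$.
\end{lemma}

\begin{proof}
The function $\psi$ vanishes on $[0,R]$, and $|\psi(x)-\psi(y)|\le CR^{s-1}(|x-y|\wedge R)$. Set $M_i=\|z_i\|$ and $\hat M_i=M_i\wedge R$, so that $\EE\hat M_i=\mu$. Let $g_{ij}=\|z_i+z_j\|$ if the slots $i,j$ are non-adjacent, and $g_{ij}=M_i\vee M_j$ otherwise. Define
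\[
\Delta=\psi(g)-\sum_i\psi(M_i)-\sum_{i<j}\big(\psi(g_{ij})-\psi(M_i)-\psi(M_j)\big).
\]
Since $\EE d=1$, we have $\EE\sum_i\psi(M_i)=\EE\psi(M)$. Lemma~\ref{lem:identity} then gives
\[
\tfrac{\sigma^2}2\Lambda(R,R')=\EE[\psi(M)-\psi(g)]+\EE\Delta .
\]

\emph{The first term.} Markov's inequality for $\sum\hat M_i$ gives $\PP(g>R/2\mid\bm H,w)\le2d\mu/R$. Also $\psi(M)=0$ unless $g>R/2$ or $w>R/2$. So the first term is at most $CR^{s-2}\EE[wd]\mu+CR^s\PP(w>R/2)$.

\emph{Templates with $d\le D$.} Let $M_{(1)}\ge M_{(2)}\ge\cdots$ be the ordered norms. We have $\Delta=0$ if at most two of the $z_i$ are non-zero, and also if $M_{(1)}\le R/d$. Setting all but the two largest $z_i$ to zero moves each of the $O(d^2)$ arguments of $\psi$ by at most $dM_{(3)}$. Hence
\[
|\Delta|\le Cd^3R^{s-1}(M_{(3)}\wedge R)\,\mathbf 1_{M_{(1)}>R/d}.
\]
Sum over the possible indices of the three largest norms, and use $Q(R/d)\le d\mu/R$. We obtain $\EE[|\Delta|\mid\bm H]\le Cd^7R^{s-2}\mu\int_0^RQ^2$.

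\emph{Templates with $d>D$.} Let $\Sigma=\sum M_i$ and $\Pi=R^{s-2}\sum_{i<j}\hat M_i\hat M_j$. Clearly $0\le\sum\psi(M_i)-\psi(M_{(1)})\le C\Pi$. We also have $\psi(\Sigma)-\psi(M_{(1)})\le C\Pi$. Indeed, if $M_{(1)}\ge R/2$, this follows from the Lipschitz bound on $\psi$. If $M_{(1)}<R/2$, then either $\psi(\Sigma)=0$, or $2\sum_{i<j}M_iM_j\ge\Sigma(\Sigma-M_{(1)})\ge R^2/2$.

As $M_{(1)}\le g\le\Sigma$, we get $|\psi(g)-\sum\psi(M_i)|\le C\Pi$. Applying this to each pair of slots as well, we find $|\Delta|\le C\Pi$. Thus $\EE[|\Delta|\mid\bm H]\le Cd^2R^{s-2}\mu^2$.
\end{proof}

\subsection{Dissipative measures}

We call $\nu$ \emph{dissipative} if its flux is finite and $\Lambda(R,R')\le0$ for all $0<R<R'$.

\begin{lemma}\label{lem:compact}
Let $(\nu_j)$ satisfy $u_j(x)\le Cx^{-\delta}$ on $(0,1]$. Then a subsequence converges vaguely to a measure $\nu$. Along it, $u_j\to u$ at the continuity points of $u$, and $F_j\to F$ pointwise. Moreover $\cE\le\liminf\cE_j$ and $\cD\le\liminf\cD_j$. In particular, if $\Lambda_j\to0$ pointwise, then $\nu$ is dissipative.
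\end{lemma}

\begin{proof}
The masses of compact sets are bounded, which gives the subsequence and the convergence of $u_j$. The fluxes converge by dominated convergence, since $\gamma+2\delta<1$. The inequality for $\cE$ is Fatou's lemma. The one for $\cD$ holds because its integrand is continuous and non-negative.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\nu$ be dissipative, with $u$ bounded on $(0,1]$. There is a sequence $r_j\to0$ along which $r_j^\gamma\nu(r_j\,\cdot)$ converges vaguely to a measure $\nu_0$ with the following properties.
\begin{enumerate}
\item The function $u_0$ is a constant $L$.
\item The measure $\nu_0$ is carried by $\{z^{(1)}\ge z^{(2)}\}$ or by $\{z^{(1)}\le z^{(2)}\}$.
\item If $u\ge L$ everywhere, then $u\equiv L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flux is non-increasing and bounded on $(0,1]$, so it has a finite limit $F(0+)$. Therefore $(\cE+\cD)(rR,rR')\le F(rR)-F(rR')\to0$ as $r\to0$. Lemma~\ref{lem:compact} provides a limit $\nu_0$ with zero energy, zero defect and constant flux $F(0+)$.

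Zero energy gives (1). In particular $F(0+)=\kappa L^2$, and $\nu_0$ has no mass at infinity. If $z^{(1)}>z^{(2)}$ and $z'^{(1)}<z'^{(2)}$, then $\|z+z'\|<\|z\|+\|z'\|$. So zero defect gives (2). Finally, $F(R)\le\kappa L^2$ for all $R$. If $u\ge L$, this forces $u=L$ almost everywhere, hence everywhere by right-continuity.
\end{proof}

\subsection{A maximum principle}

In the rest of this section, $Q$ and $u$ refer to $Y=\alpha(\bm G)$. If $Y_1,\dots,Y_d$ are the independence numbers of the graphs substituted for the first slots, then
\begin{equation}\label{eq:rec}
f_{\bm H}(Y_1,\dots,Y_d)\le Y\le f_{\bm H}(Y_1,\dots,Y_d)+m .
\end{equation}

\begin{lemma}\label{lem:doubling}
We have $Q(x/2)\le CQ(x)$ for all $x>0$. In particular $Q>0$.
\end{lemma}

\begin{proof}
Let $q=Q(x)$, which we may assume to be at most $1/2$. Choose $D$ such that, with positive probability, $d\le D$ and two slots are non-adjacent. We have $Y>x$ if some $Y_i>x$. We also have $Y>x$ if all $Y_i\le x$ and two non-adjacent slots have values larger than $x/2$. Thus
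\[
q\ge q-\tfrac{\sigma^2}2q^2+c\,(Q(x/2)-q)^2(1-q)^D,
\]
and the claim follows.
\end{proof}

Set $\ell_y(x)=\min_{[y,x]}u$. The minimum is attained, since $u$ is lower semicontinuous.

\begin{lemma}\label{lem:barrier}
For $y>0$, $x\ge4y$ and $D\ge1$, we have $\ell_y(2x)\ge(1-\eta)\,\ell_y(x)$, where
\[
\eta=C\Big(\tau(D)+\big(1+D^4Q(y)\big)(y/x)^{1-\gamma}\Big).
\]
\end{lemma}

\begin{proof}
We only use the first inequality in \eqref{eq:rec}, which is homogeneous. Dividing $Y$ by $y$, we may thus assume $y=1$. We may also assume that $\theta:=\ell_1(2x)$ equals $u(t)$ for some $t\in(x,2x]$. Define $\zeta\in[0,1]$ by $1+\zeta=2\wedge(\ell_1(x)/\theta)$. It suffices to prove $\zeta\le\eta$. Note that $(1+\zeta)\theta\le Q(1)\le1$.

Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ non-negative variables, independent of $\bm H$, with
\[
\PP(Z>v)=\theta\,(v\vee1)^{-\gamma}\,(1+\zeta\mathbf 1_{v<t/2})\qquad(v\ge0).
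\]
This tail is at most $Q$ on $[0,t]$, and both are equal to $q:=\theta t^{-\gamma}$ at $t$. The event $\{f_{\bm H}>t\}$ is increasing, and it occurs as soon as one weight exceeds $t$. So \eqref{eq:rec} gives
\begin{equation}\label{eq:touch}
q\ge\PP\big(f_{\bm H}(Z_1,\dots,Z_d)>t\big).
\end{equation}

Let $E_{ij}=\{Z_i\vee Z_j\le t<Z_i+Z_j\}$ and $J=\PP(E_{12})$. On $(t/2,t]$, the variable $Z$ has a density bounded by $C\theta t^{-1-\gamma}$. Hence $J\le C\theta t^{-1-\gamma}\EE[Z\wedge t]\le Cq^2$. For a lower bound, a Beta integral and \eqref{eq:gamma} give
\[
\iint_{v,v'\le1<v+v'}\gamma^2(vv')^{-1-\gamma}dv\,dv'=1+(2\gamma-1)\mathrm B(1-\gamma,1-\gamma)=\frac1p .
\]
Removing the region $v\wedge v'<1/t$ costs $O(t^{\gamma-1})$. The factor $1+\zeta$ produces a gain on $(1/4,1/2)\times(3/4,1)$. Therefore
\begin{equation}\label{eq:J}
pJ\ge q^2\big(1+c\,\zeta-Ct^{\gamma-1}\big).
\end{equation}

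Next, $E_{12}\cap E_{13}$ implies $t-Z'<Z_1\le t$ and $Z'\le t$, where $Z'=Z_2\wedge Z_3$. Since $2\gamma>1$, we have $\EE Z'\le C\theta^2$. So the case $Z'\le t/2$ has probability at most $C\theta^3t^{-1-\gamma}$. On $(t/2,t]$, the density of $Z'$ is at most $C\theta^2t^{-1-2\gamma}$, so the other case has probability at most $C\theta^3t^{-3\gamma}$. Both bounds are $O(q^2\theta t^{\gamma-1})$. The same is true of $qJ$ and $J^2$.

We now apply Bonferroni's inequality, conditionally on $\bm H$. If $d\le D$, we use the events $\{Z_i>t\}$ together with the events $E_{ij}$ for non-adjacent slots; note that $E_{ij}$ and $\{Z_i>t\}$ are disjoint. If $d>D$, we only use the events $\{Z_i>t\}$. Averaging over $\bm H$, \eqref{eq:touch} yields
\[
q\ge q+\tfrac{\sigma^2}2(pJ-q^2)-Cq^2\big(\tau(D)+D^4\theta t^{\gamma-1}\big).
\]
With \eqref{eq:J}, $\theta\le Q(1)$ and $t>x$, this gives $\zeta\le\eta$.
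\end{proof}

\subsection{Asymptotic analysis}

Choose $D$, and then $K$, so that $\eta\le1-2^{-\delta}$ whenever $x\ge Ky$. Iterating Lemma~\ref{lem:barrier}, and using Lemma~\ref{lem:doubling} on $[y,Ky]$, we get
\begin{equation}\label{eq:potter}
u(y)\le C(x/y)^\delta u(x)\qquad(0<y\le x).
\end{equation}
Moreover, $Y\le N$ gives $Q(x)\le Cx^{-1/2}$. It follows that, for $R\ge2$,
\begin{equation}\label{eq:integrals}
\int_0^RQ\le CRQ(R),\qquad RQ(R)\ge cR^{3\delta},\qquad\int_0^RQ^2\le C\log R .
\end{equation}
We apply Lemma~\ref{lem:error} with $w=m$ and $D=R^{\delta/14}$. For $2\le R\le R'\le2R$, it gives
\begin{equation}\label{eq:relative}
|\Lambda(R,R')|\le C\big(\tau(R^{\delta/14})+R^{-\delta/2}\big)\,u(R)^2 .
\end{equation}

\begin{proposition}\label{prop:tail}
The function $u(x)=x^\gamma\,\PP(\alpha(\bm G)>x)$ is slowly varying at infinity. If $\EE[d^2\log(1+d)]<\infty$, it converges to a limit in $(0,\infty)$.
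\end{proposition}

\begin{proof}
Take $R_j\to\infty$, and let $\nu_j$ be the law of $Y/R_j$ divided by $Q(R_j)$. Then $u_j(x)=u(R_jx)/u(R_j)$. By \eqref{eq:potter}, \eqref{eq:relative} and Lemma~\ref{lem:compact}, a subsequence converges to a dissipative measure. We denote by $v$ the function $u$ of this limit.

Fix $y>0$ and $K\ge4$. Apply Lemma~\ref{lem:barrier} with $R_jy$ in place of $y$, at the successive scales $2^iKR_jy$. We take $D=Q(R_jy)^{-1/4}$, which tends to infinity. In the limit $j\to\infty$, we obtain
\begin{equation}\label{eq:limitbarrier}
v(x)\ge(1-CK^{\gamma-1})\inf_{[y,Ky]}v\qquad\text{for all }x\ge y .
\end{equation}
By Lemma~\ref{lem:doubling}, this infimum is at least $c_Kv(y)$ for some $c_K>0$. Taking $x=1$ and $K$ large, we see that $v$ is bounded on $(0,1]$.

Let $r_j$ and $L$ be given by Lemma~\ref{lem:rigid}. As $x^{-\gamma}v(x)$ is monotone, $v(r_j\,\cdot)\to L$ locally uniformly. Taking $y=r_j$ in \eqref{eq:limitbarrier}, then $j\to\infty$ and $K\to\infty$, we get $v\ge L$. Hence $v\equiv L$. Since $u_j(1)=1$, we have $L=1$. This proves slow variation.

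Assume now that $\EE[d^2\log(1+d)]<\infty$. Then $\sum_i\tau(2^{ci})<\infty$ for every $c>0$. Lemma~\ref{lem:barrier}, with $y=1$ and $D=x^{\delta/2}$, shows that $\inf_{[1,\infty)}u>0$. Next, \eqref{eq:relative} and $ps\,u(R)^2\le F(R)$ show that $F(R')\le(1+o(1))F(R)$ as $R\to\infty$, uniformly in $R'\ge R$. So $F$ has a finite limit. Finally, $F(R)\sim\kappa u(R)^2$, by slow variation, \eqref{eq:potter} and dominated convergence.
\end{proof}

Proposition~\ref{prop:tail} applies in particular to $\bm B$. We may therefore define
\[
C_*=\lambda\lim_{x\to\infty}x^\gamma\,\PP(\alpha(\bm B)>x)\in(0,\infty).
\]
By \cite[Theorem 1.5.12]{BGT}, there is a regularly varying function $b_\alpha$ of index $\beta$ such that
\begin{equation}\label{eq:b}
\PP\big(\alpha(\bm G)>b_\alpha(t)\big)\sim C_*t^{-1/2}\qquad(t\to\infty).
\end{equation}
If $\EE[d^2\log(1+d)]<\infty$, we can take $b_\alpha(t)=c\,t^\beta$. We define $b_\omega$ in the same way from the complemented template.

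\section{Convergence of branching graphs to the Brownian cographon}\label{sec:conv}

\subsection{Comparing a graph with its sample}

Consider the vector
\[
V=\big(\alpha(\bm G[S_\eps]),\ \alpha(\bm G)/b_\alpha(1/\eps)\big).
\]
By Lemma~\ref{lem:sample} and \eqref{eq:b}, as $\eps\to0$,
\begin{equation}\label{eq:marginals}
\eps^{-1/2}\PP(V^{(1)}>x)\to\lambda\PP(\alpha(\bm B)>x),\qquad\eps^{-1/2}\PP(V^{(2)}>x)\to C_*x^{-\gamma},
\end{equation}
the first convergence being uniform in $x\ge0$. The two coordinates thus have matching tails. The key point is that they are large at the same time.

\begin{proposition}\label{prop:compare}
We have
\[
\lim_{x\to\infty}\ \limsup_{\eps\to0}\ \eps^{-1/2}x^\gamma\,\PP\big(V^{(1)}\wedge V^{(2)}\le x<V^{(1)}\vee V^{(2)}\big)=0 .
\]
\end{proposition}

\begin{proof}
Write $b=b_\alpha(1/\eps)$. Since $\beta>1/2$, we have $b^{-1}\log b=o(\sqrt\eps)$. Lemma~\ref{lem:error} applies to the law of $V$ with $w=m_\eps+m/b$, where $m_\eps$ is the number of kept ordinary vertices in the first template. For $R\ge4$ in a bounded range, \eqref{eq:integrals} and \eqref{eq:marginals} show that the quantities in that lemma satisfy
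\begin{gather*}
\mu=O(\sqrt\eps),\qquad\int_0^RQ^2=O(\eps+b^{-1}\log b),\\
\EE[wd]=O(\eps+b^{-1}),\qquad\PP(w>R/2)=O(\eps^2+b^{-2}).
\end{gather*}
Letting $\eps\to0$ and then $D\to\infty$, we get $\Lambda(R,R')=o(\eps)$, uniformly for $4\le R\le R'$ in a bounded range.

Suppose that the proposition fails. Then the quantity in the statement stays above a positive constant along some pairs $(x_j,\eps_j)$, where $x_j\to\infty$ and each $\eps_j$ can be chosen as small as we wish. Let $\nu_j$ be the law of $V/x_j$ for $\eps=\eps_j$, multiplied by $\eps_j^{-1/2}x_j^\gamma$. Choosing the $\eps_j$ small enough, we ensure that:
\begin{itemize}
\item $\Lambda_j\to0$ pointwise, by the previous paragraph;
\item $\nu_j(z^{(i)}>x)\to C_*x^{-\gamma}$ for $i=1,2$ and all $x>0$, by \eqref{eq:marginals};
\item $u_j(x)\le Cx^{-\delta}$ on $(0,1]$, by \eqref{eq:marginals} and \eqref{eq:potter}.
\end{itemize}
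By Lemma~\ref{lem:compact}, a subsequence converges to a dissipative measure $\nu$ whose two marginals have tail $C_*x^{-\gamma}$. In particular $C_*\le u\le2C_*$.

The measure $\nu_0$ of Lemma~\ref{lem:rigid} has the same marginals. By item (2) of that lemma, $\|z\|$ coincides $\nu_0$-almost everywhere with one fixed coordinate, so $L=C_*$. By item (3), $u\equiv C_*$. Consequently, along the subsequence,
\[
\nu_j\big(z^{(1)}\wedge z^{(2)}\le1<\|z\|\big)=2\nu_j(\|z\|>1)-\nu_j(z^{(1)}>1)-\nu_j(z^{(2)}>1)\to0 .
\]
This is a contradiction.
\end{proof}

\subsection{Graphs with size in a window}

For a graph $G$, let
\[
\Xi(G)=\big(W_G,\ \alpha(G)/b_\alpha(|G|),\ \omega(G)/b_\omega(|G|)\big),
\]
seen in the compact metrizable space $\mathcal W\times[0,\infty]^2$. Let $\Xi_\infty=(\bm W^p,\bm X^p_\alpha,\bm X^p_\omega)$.

\begin{proposition}\label{prop:window}
Fix $0<a_1<a_2$. Conditionally on $a_1n\le N\le a_2n$, the variable $\Xi(\bm G)$ converges in distribution to $\Xi_\infty$.
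\end{proposition}

\begin{proof}
Take $\eps=t/n$ and $K=|S_\eps|$. In this proof, limits are taken as $n\to\infty$ and then $t\to\infty$. Consider the events $E=\{a_1n\le N\le a_2n\}$ and $E'=\{a_1t\le K\le a_2t\}$. By Lemmas~\ref{lem:size} and~\ref{lem:sample}, both $\sqrt n\,\PP(E)$ and $\sqrt n\,\PP(E')$ tend to $\lambda(a_1^{-1/2}-a_2^{-1/2})/\sqrt\pi$. Given $E$, the difference $K/t-N/n$ tends to $0$ in probability, and $N/n$ has a limiting density. So $\PP(E'\mid E)\to1$, and therefore $\PP(E\mid E')\to1$.

By Lemma~\ref{lem:sample}, given $E'$, the sample converges as $n\to\infty$ to a mixture of the graphs $\bm B_k$ with $k\in[a_1t,a_2t]$. By \eqref{eq:ABBDS} and the sampling lemma, the triple
\[
\big(W_{\bm G[S_\eps]},\ \alpha(\bm G[S_\eps])/K^{\beta(p)},\ \omega(\bm G[S_\eps])/K^{\beta(1-p)}\big)
\]
tends to $\Xi_\infty$ in distribution given $E'$, hence also given $E$. We now check that, given $E$, its distance to $\Xi(\bm G)$ tends to $0$ in probability.

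For the first coordinate, this is the sampling lemma. For the second one, fix $y>0$ and apply Proposition~\ref{prop:compare} with $x=yt^\beta$. As $\beta\gamma=1/2$, we have $\sqrt\eps\,x^{-\gamma}=y^{-\gamma}n^{-1/2}$, which is of the order of $\PP(E)$. So the conditional probability that $y$ separates $V^{(1)}/t^\beta$ from $V^{(2)}/t^\beta$ tends to $0$. Using finitely many values of $y$, we see that the distance between these two variables in $[0,\infty]$ tends to $0$ in probability. Finally, $(K/t)^\beta$ and $b_\alpha(N)/(t^\beta b_\alpha(n/t))$ are both asymptotic to $(N/n)^\beta$. This settles the second coordinate, and the third one is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{th:general}}

Let $\Psi$ be a continuous function from $\mathcal W\times[0,\infty]^2$ to $[0,1]$. Set $e_n=\EE\Psi(\Xi(\bm G_n))$ and $e=\EE\Psi(\Xi_\infty)$. By Proposition~\ref{prop:window} and Lemma~\ref{lem:size},
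\begin{equation}\label{eq:weak}
\int_{1/2}^1e_{\lfloor tn\rfloor}\,h(t)\,dt\to e\int_{1/2}^1h(t)\,dt
\end{equation}
when $h(t)=t^{-3/2}\mathbf 1_{[a_1,a_2]}(t)$. By density, this holds for all integrable $h$. To deduce that $e_n\to e$, we show that $\bm G_n$ is close to $\bm G_{n-J}$ for a smoothly distributed $J$. We use Kesten's spine construction \cite{Kesten}.

Fix $\eta\in(0,1/2)$ and $\theta>0$. Draw $\lfloor\theta\sqrt n\rfloor$ independent templates with a marked slot, giving each marked version of $H$ the probability $\PP(\bm H=H)$. This is a probability law because $\EE d=1$. Substitute each of these templates for the marked slot of the previous one, and fill the $L$ unmarked slots with independent copies of $\bm G$. The last marked slot remains open, and we call the result the \emph{context}. Let $m_0$ be the number of ordinary vertices in the marked templates, and $J$ the total number of vertices of the context, the open slot excluded. Both $L$ and $m_0$ are sums of $\lfloor\theta\sqrt n\rfloor$ i.i.d.\ variables, with respective means $\sigma^2$ and $\EE[md]$.

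Let $I$ be the sum of $m_0$ and of the independence numbers of the $L$ copies. We apply Markov's inequality to truncated sums. Using Lemma~\ref{lem:size}, \eqref{eq:integrals}, \eqref{eq:b} and $\sqrt n=o(b_\alpha(n))$, we get
\begin{equation}\label{eq:context}
\PP(J>\eta n)+\PP\big(I>\eta\,b_\alpha(n)\big)\le C_\eta\theta+o(1).
\end{equation}
The analogous bound holds for cliques.

On the event $\{J\le\eta n\}$, let $\hat{\bm G}_n$ be obtained by substituting $\bm G_{n-J}$ for the open slot. In a tree of templates of size $n$, at most one node at a given depth carries more than $n/2$ vertices. If there is such a node, the probability of the tree is the probability of the context times the probability of the subtree of that node. Hence the law of $\bm G_n$ dominates the law of $\hat{\bm G}_n$ weighted by
\[
\mathbf 1_{J\le\eta n}\,\frac{\PP(N=n-J)}{\PP(N=n)}\ge(1-o(1))\,\mathbf 1_{J\le\eta n}.
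\]
By \eqref{eq:context}, the two graphs can be coupled so as to coincide with probability at least $1-C_\eta\theta-o(1)$.

Moreover, $0\le\alpha(\hat{\bm G}_n)-\alpha(\bm G_{n-J})\le I$, and similarly for $\omega$. The cut distance between $\hat{\bm G}_n$ and $\bm G_{n-J}$ is at most $2\eta$. Since $\Psi$ is uniformly continuous and $b_\alpha,b_\omega$ are regularly varying, we obtain
\begin{equation}\label{eq:smooth}
\limsup_{n\to\infty}\big|e_n-\EE[e_{n-J};J\le\eta n]\big|\le\varpi(\eta)+C_\eta\theta,
\end{equation}
where $\varpi(\eta)\to0$ as $\eta\to0$.

Given the marked templates, $J=m_0+N_1+\dots+N_L$, where the $N_i$ are independent copies of $N$. The law of $N$ has span $1$ and tail $\sim cn^{-1/2}$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} then states that $l^2\,\PP(N_1+\dots+N_l=j)-g(j/l^2)\to0$ uniformly in $j$, for a continuous stable density $g$. In probability, $L/\sqrt n\to\sigma^2\theta$ and $m_0/n\to0$. By Scheff\'e's lemma, there is a continuous probability density $g_\theta$ such that
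\[
\sum_j\big|\PP(J=j)-n^{-1}g_\theta(j/n)\big|\to0 .
\]
Thus \eqref{eq:weak} gives $\EE[e_{n-J};J\le\eta n]-e\,\PP(J\le\eta n)\to0$. We insert this in \eqref{eq:smooth}, and let $\theta\to0$ and then $\eta\to0$. This proves that $e_n\to e$. \qed

\section{Convergence in labeled and unlabeled classes}\label{sec:classes}

\subsection{Generating series}

We use Gallai's modular decomposition \cite{Gallai}. A graph of $\cG_\cP$ with at least two vertices is of exactly one of three types:
\begin{itemize}
\item a disjoint union of at least two connected graphs of the class;
\item a join of at least two co-connected graphs of the class;
\item a substitution of graphs of the class into some $H\in\cP$.
\end{itemize}
The decomposition is unique, up to reordering in the first two cases and up to $\Aut(H)$ in the third.

Let $T$ and $\bar T$ be the series of connected and co-connected graphs of the class. Define $T_i$ and $\bar T_i$ in the same way as $A_i$. Let $Z(s_1,s_2,\dots)$ be the sum of the cycle indices of the groups $\Aut(H)$, for $H\in\cP$. In both settings,
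\[
1+A=\exp\sum_{i\ge1}\frac{T_i}i=\exp\sum_{i\ge1}\frac{\bar T_i}i,\qquad T=z+(A-\bar T)+Z(A_1,A_2,\dots).
\]
Hence $T=\bar T$, and
\begin{equation}\label{eq:implicit}
2\log(1+A)-A-Z(A,A_2,\dots)=z+2\sum_{i\ge2}\frac{T_i}i .
\end{equation}
Differentiating on $(0,\rho)$, we find $(1+A)(1+\partial_1Z)<2$. Letting $z\to\rho$ gives $x=A(\rho)\le1$ and \eqref{eq:crit}. Since $A(z)>z$, we also have $\rho<x\le1$.

\begin{proof}[Proof of Theorem~\ref{th:classes} (3)]
By \eqref{eq:crit}, $(1+x)(1+P'(x))\le2$. So \eqref{eq:C} forces $x<r$. In the labeled setting, $\sum_a\wt(H,a)=x^{|H|}/|\Aut(H)|$. In the unlabeled one, $A(\rho^i)\le x^i$, because $A$ has non-negative integer coefficients; thus $\sum_a\wt(H,a)\le x^{|H|}$. In both cases $|H|$ has an exponential moment under $\wt$.

Pick $y\in(x,r)$. For $z$ slightly larger than $\rho$ and $i\ge2$, we have $A_i(z)\le z^{i-2}A_2(z)\le y^i$. So \eqref{eq:implicit}, seen as an equation between $z$ and the value $A$, is analytic near $(\rho,x)$. If \eqref{eq:crit} were strict, the implicit function theorem would continue $A$ analytically at $\rho$. This would contradict Pringsheim's theorem.
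\end{proof}

\subsection{Connected graphs as branching graphs}

The Boltzmann law of parameter $z$ gives an isomorphism type $G$ a probability proportional to $z^{|G|}/|\Aut(G)|$ in the labeled setting, and to $z^{|G|}$ in the unlabeled one. Conditioning it on the size yields a uniform graph. Unless specified, the parameter is $\rho$. We use the standard sampling rules, which follow from Burnside's lemma \cite{BFKV}.
\begin{itemize}
\item For each $i\ge1$, take a Poisson number of independent groups, with mean $T_i(\rho)/i$. Each group consists of $i$ identical copies of a connected Boltzmann graph of parameter $\rho^i$. The disjoint union of all these, conditioned to be non-empty, is a Boltzmann graph of the class. Conditioning on at least two components gives a disconnected one. Joins are obtained likewise from co-connected graphs.
\item To get a graph of the third type, pick $(H,a)$ with probability proportional to $\wt(H,a)$. For each cycle of $a$, of length $i$, draw an independent Boltzmann graph of parameter $\rho^i$ and substitute it for all vertices of the cycle.
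\end{itemize}
A connected graph is a single vertex, a join of co-connected graphs, or a graph of the third type. A co-connected graph is a single vertex, a union of connected graphs, or a graph of the third type.

Start from a connected Boltzmann graph and apply these rules. We stop whenever we meet a new connected Boltzmann graph of parameter $\rho$, and declare it to be a slot. Pieces of parameter $\rho^i$ with $i\ge2$ are generated in full and made of ordinary vertices. After at most three rounds we obtain a random template $\bm H$, whose branching graph is the connected Boltzmann graph.

\begin{lemma}\label{lem:admissible}
If the class is critical with finite variance, then $\bm H$ is admissible, with $p$ given by \eqref{eq:p}. Under the hypothesis of Theorem~\ref{th:classes} (2), $\EE[d^2\log(1+d)]<\infty$.
\end{lemma}

\begin{proof}
The Poisson variables above have moments of all orders. So do the sizes of the pieces of parameter $\rho^i\le\rho^2<\rho$, uniformly in $i$, and the total size of the groups with $i\ge2$. For $\Theta(t)=t^2$ or $t^2\log(e+t)$, Jensen's inequality gives $\EE\Theta(\xi_1+\dots+\xi_l)\le C\Theta(l)\max_i\EE\Theta(\xi_i)$ for non-negative variables $\xi_i$. Applying this at each round proves the moment conditions. Also, the class has connected graphs of every size.

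Let $y_0=T(\rho)$, and give weight $y$ to each slot. The expansions of an arbitrary graph, a graph of the third type, a co-connected graph and a connected graph have respective total weights
\begin{align*}
f_1&=(1+x)e^{y-y_0}-1,&f_2&=Z(f_1,A_2(\rho),\dots),\\
f_3&=\rho+f_1-y+f_2,&f_4&=\rho+(1+x)e^{f_3-y_0}-1-f_3+f_2 .
\end{align*}
Thus $\EE v^d=f_4(vy_0)/y_0$. At $y=y_0$, criticality gives $f_2'=(1+x)\partial_1Z=1-x$. It follows that $f_3'=x+f_2'=1$ and $\EE d=f_4'=xf_3'+f_2'=1$.

The second derivatives at $y_0$ count ordered pairs of slots. They are
\[
f_2''=1-x+(1+x)^2\partial_1^2Z,\qquad f_3''=1+x+f_2'',\qquad f_4''=(1+x)+xf_3''+f_2''.
\]
So $f_4''=(1+x)(2+(1+x)^2\partial_1^2Z)$. To count non-adjacent pairs, we drop the first summand of $f_4''$, which comes from the join. We also replace $\partial_1^2Z$ by $x^{-2}\sum\wt(H,a)e(H,a)$. The ratio of the two counts is \eqref{eq:p}.
\end{proof}

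\subsection{Proof of Theorems~\ref{th:cographs} and~\ref{th:classes}}

By Lemma~\ref{lem:admissible} and Theorem~\ref{th:general}, items (1) and (2) of Theorem~\ref{th:classes} hold for uniform \emph{connected} graphs of the class. We now remove the connectivity constraint.

Set $t_n=\rho^n[z^n]T$ and $a_n=\rho^n[z^n](1+A)$. Every graph is connected or co-connected, so $t_n\le a_n\le2t_n$ for $n\ge1$. By Lemma~\ref{lem:size}, both are of order $n^{-3/2}$. The component of a uniform vertex of $\bm G_n$ has size $j$ with probability
\[
\frac{jt_j}{na_n}\sum_{i\ge1}\rho^{(i-1)j}a_{n-ij},
\]
where only the term $i=1$ is present in the labeled setting. As $\rho<1$, the terms with $i\ge2$ contribute $O(1/n)$ in total. The terms with $i=1$ and $j\le n-K$ contribute
\[
O\Big(n^{1/2}\sum_{j\le n-K}j^{-1/2}(n-j)^{-3/2}\Big)=O(n^{-1/2}+K^{-1/2}).
\]
So the number of vertices outside the largest component is tight. Given its size, if this exceeds $n/2$, that component is a uniform connected graph. Deleting boundedly many vertices does not affect \eqref{eq:main}. This proves Theorem~\ref{th:classes}.

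Theorem~\ref{th:cographs} is the case $\cP=\emptyset$, where $p=1/2$. The constants for $\alpha$ and $\omega$ agree, by complementation. \qed

\subsection{Proof of Corollary~\ref{cor:perm}}

The quantity $\LIS$ is the independence number of the inversion graph. Direct sums, skew sums and inflations of permutations correspond to disjoint unions, joins and substitutions of these graphs. The substitution decomposition \cite{AA} has the same form as above, with sequences instead of sets and without automorphisms. The series $A$ of the class and the series $T$ of its sum-indecomposable elements satisfy
\[
A=\frac T{1-T},\qquad\frac{2A}{1+A}-A-S(A)=z .
\]
As in the proof of Theorem~\ref{th:classes} (3), the hypothesis implies $x=A(\rho)<r$ and $(1+x)^2(1+S'(x))=2$; see also \cite{Universal}. We build a template for sum-indecomposable Boltzmann permutations as before, with geometric numbers of blocks. Its size has all moments, and the weights become
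\[
f_1=\frac y{1-y},\quad f_2=S(f_1),\quad f_3=\rho+f_1-y+f_2,\quad f_4=\rho+\frac{f_3}{1-f_3}-f_3+f_2 .
\]
At $y=T(\rho)$ we have $f_1'=(1+x)^2$ and $f_2'=2-(1+x)^2$, whence $f_3'=f_4'=1$. Both adjacent and non-adjacent slots occur, so the template is admissible. If $S=0$, then $f_4''=f_1''+f_1''$, with one term from each kind of sum, so $p=1/2$.

Finally, the component of a uniform point has size $j$ with probability $jt_j(a*a)_{n-j}/(na_n)$, where $(a*a)_l=O(l^{-3/2})$. The previous argument shows that the largest component misses a tight number of points. Theorem~\ref{th:general} concludes the proof. \qed

\section{A hereditary class with no Brownian limit}\label{sec:counter}

In this section all graphs are labeled. Fix a large integer $k$, and let $\cH$ be the class of graphs whose blocks have at most $k$ vertices. Let $\cP$ be the set of prime graphs which belong to $\cH$ or whose complement does. Then $\cG_\cP$ consists of the graphs all of whose prime induced subgraphs lie in $\cP$. It is hereditary and closed under complementation.

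\begin{lemma}\label{lem:noncritical}
For $k$ large, $\cG_\cP$ is small and $A'(\rho)<\infty$.
\end{lemma}

\begin{proof}
Let $P_1$ count the prime graphs of $\cH$. Coefficientwise $P_1\le P\le2P_1$, so these series have the same radius of convergence $r$. Let $q\,(k-1)!$ be the number of prime $2$-connected graphs on $k$ vertices. For $k$ large, this number is at least $\frac122^{\binom k2}$. Set $y=(k^2q)^{-1/(k-1)}=O(k2^{-k/2})$.

By the block decomposition, the series of rooted connected graphs of $\cH$ solves $Y=z\exp(\Theta(Y))$, where
\[
\Theta(y)\le\sum_{j=2}^k\frac{2^{\binom j2}y^{j-1}}{(j-1)!}.
\]
The summands form a log-convex sequence whose two extreme terms are at most $2/k^2$. So $\Theta(y)\le2/k$, and $Y$ converges at $ye^{-2/k}$. Prime graphs are connected, hence $r\ge ye^{-2/k}>0$. By \eqref{eq:implicit} and the implicit function theorem, the class is small.

Now glue two prime graphs at a vertex $v$. A module meets each of them in at most one vertex or in the whole graph. It follows that a non-trivial module can only be a pair of leaves adjacent to $v$, one on each side. Take a rooted prime $2$-connected graph of size $k$. At each of its $k-1$ other vertices, glue either nothing or a rooted prime graph of $\cH$. The result is therefore prime, and it determines the pieces. With $U=z+zP_1'$, this gives $U\ge zqU^{k-1}$ coefficientwise. Hence, for $0<z<r$,
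\[
1\le(1+P_1'(z))^{k-2}\le\frac1{qz^{k-1}} .
\]
We deduce that $r\le q^{-1/(k-1)}$ and $(1+P_1'(r))^{k-2}\le e^2k^2$. So $(1+r)(1+P'(r))\to1$ as $k\to\infty$. Since $P(x)$ is finite, $x\le r$. Thus \eqref{eq:crit} is strict for $k$ large, and differentiating \eqref{eq:implicit} gives $A'(\rho)<\infty$.
\end{proof}

The next lemma requires no regularity of the counting sequence.

\begin{lemma}\label{lem:modules}
Consider a small hereditary class $\cG_\cP$ with $A'(\rho)<\infty$. For every $\xi\in(0,1/2)$,
\[
\liminf_{n\to\infty}\PP\big(\bm G_n\text{ has a module with size in }[\xi n,(1-\xi)n]\big)=0 .
\]
\end{lemma}

\begin{proof}
The sequence $h_n=n\rho^n[z^n]A$ is summable. A graph with a marked module is determined by the module and by the graph in which it is contracted to a marked vertex. Both belong to the class. If the lemma fails, counting such pairs gives, for all large $n$,
\[
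h_n\le C\sum_{\substack{i+j=n+1\\ i,j\ge\xi n}}h_ih_j .
\]
Choose $n_1$ large, and then $t>1$ close to $1$, so that the sums $\Sigma_l=\sum_{\xi n_1\le j\le l}h_jt^j$ satisfy $\Sigma_{n_1}\le1/(4C)$. For $l>n_1$ we have $\Sigma_l\le\Sigma_{n_1}+C\Sigma_{l-1}^2$. By induction, $\Sigma_l\le1/(2C)$ for all $l$. So $A$ converges at $t\rho>\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
By the two lemmas, there are a subsequence and numbers $\xi_n\to0$ such that, with probability tending to $1$, no module of $\bm G_n$ has size in $[\xi_nn,(1-\xi_n)n]$. On this event, consider the smallest node of the modular decomposition with more than $(1-\xi_n)n$ vertices. Each of its children has fewer than $\xi_nn$ vertices. Up to complementation, the graph formed by these children belongs to $\cH$.

Every non-empty graph of $\cH$ has a vertex of degree less than $k$, and $\cH$ is hereditary. So graphs of $\cH$ can be oriented with out-degrees less than $k$. It follows that $\bm G_n$ or its complement has at most $(k+1)\xi_nn^2$ edges. By symmetry, along the subsequence, $W_{\bm G_n}$ converges to the random graphon equal to $0$ or $1$ with probability $1/2$ each.

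If this limit were $\bm W^p$, the expected edge density would force $p=1/2$. But the sample of size $3$ of $\bm W^{1/2}$ is neither complete nor edgeless with probability $1/2$. This is a contradiction.
\end{proof}

\end{document}
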